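\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}

\newcommand{\Ad}{{\mathbf{A}}}
\newcommand{\RR}{{\mathbf{R}}}
\newcommand{\Que}{{\mathbf{Q}}}
\newcommand{\Zee}{{\mathbf{Z}}}
\newcommand{\Zhat}{{\widehat{\Zee}}}
\newcommand{\Ocal}{{\mathcal{O}}}
\newcommand{\Ecal}{{\mathcal{E}}}
\newcommand{\gothp}{{\mathfrak{p}}}
\newcommand{\iso}{\cong}

\begin{document}

\title{Adelic point groups from two nodal primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Angelakis and Stevenhagen that,
over a number field of degree $n$, the group of adelic points of almost
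every elliptic curve is topologically isomorphic to
$$
(\RR/\Zee)^n\times\Zhat^n\times\prod_{m=1}^\infty \Zee/m\Zee.
$$
We show that this is the case as soon as two primes of different residue
characteristics $\ge5$ divide the discriminant exactly once.
The Chinese remainder theorem then takes the place of the theorems of Jones
and Zywina on maximal Galois images.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

\noindent
The points of an elliptic curve over a local field have been well understood
for a long time: up to a finite group, they form a torus in the archimedean
case and a free $\Zee_p$-module in the $p$-adic case.
For an elliptic curve $E$ over a number field~$K$, the local groups at the
finite and infinite primes $\gothp$ of $K$ together make up the compact group
$$
E(\Ad_K)=\prod_{\gothp\le\infty}E(K_\gothp),
$$
the \emph{adelic point group} of $E$.
One might expect a group assembled from so much arithmetic to retain a good
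deal of information on the curve.
Angelakis and Stevenhagen \cite[Theorem 1.1]{AS} discovered that it usually
retains only the degree of~$K$.
The case $K=\Que$ goes back to the thesis \cite{Ang}.

\begin{theorem}[Angelakis--Stevenhagen]
\label{thm:main}
Over any number field $K$ of degree~$n$, almost all elliptic curves $E$ admit
an isomorphism of topological groups between $E(\Ad_K)$ and
$$
\Ecal_n=(\RR/\Zee)^n\times\Zhat^n\times\prod_{m=1}^\infty\Zee/m\Zee.
$$
\end{theorem}

\noindent
Curves are counted here as in \cite{AS} and \cite{Zywina}.
Each pair $(a,b)\in\Ocal_K^2$ for which $\Delta(a,b)=-16(4a^3+27b^2)$ is
non-zero gives an elliptic curve
$$
E_{a,b}:\ y^2=x^3+ax+b.
$$
Choose any norm $\|\cdot\|$ on $\RR\otimes_\Zee\Ocal_K^2$.
A property holds for \emph{almost all} curves if, among these pairs with
$\|(a,b)\|<X$, the proportion for which $E_{a,b}$ has the property has
limit $1$ for $X\to\infty$.

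The proof in \cite{AS} first reduces Theorem \ref{thm:main} to the statement
that the division fields of almost every $E$ satisfy
\begin{equation}
\label{eq:strict}
K(E[\ell^k])\ne K(E[\ell^{k+1}])
\qquad\text{for all primes $\ell$ and all $k\ge1$.}
\end{equation}
The difficulty lies in meeting these infinitely many conditions at once.
It is resolved there by the theorems of Jones \cite{Jones} for $K=\Que$ and of
Zywina \cite{Zywina} for $K\ne\Que$, by which the Galois action on the torsion
of almost every curve is as large as it can be.
These are deep results.
The proofs in \cite{Zywina} combine the large sieve, the distribution of
Frobenius classes of elliptic curves over finite fields, and a theorem of Masser
and W\"ustholz that rests on transcendence theory.

Our observation is that all of \eqref{eq:strict} is forced by the reduction of
$E$ at just two primes.
This gives a criterion that can be read off from the equation.

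\begin{theorem}
\label{thm:criterion}
Let $K$ have degree $n$, and let $a,b\in\Ocal_K$.
Suppose that we have $\ord_\gothp\Delta(a,b)=1$ for two primes $\gothp\nmid6$
of $K$ of different residue characteristics.
Then $E_{a,b}(\Ad_K)$ is topologically isomorphic to $\Ecal_n$.
\end{theorem}

\noindent
The argument has three steps, which are the same for every $K$.
Section \ref{S:structure} contains the reduction to \eqref{eq:strict}.
This step is due to Angelakis and Stevenhagen \cite[Sections 2--3]{AS}, and we
include its proof in full.
In Section \ref{S:growth}, we show that a prime $\gothp\nmid6$ dividing the
discriminant exactly once yields \eqref{eq:strict} for every $\ell$ other than
its residue characteristic.
In Section \ref{S:prevalence}, we count residue classes to see that almost all
curves have two such primes as in Theorem \ref{thm:criterion}.
From the theory of elliptic curves we need only reduction, the formal group and
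the Weil pairing, as found in \cite{Sil}.
The analytic number theory we use comes down to the simple pole of Dedekind
zeta functions at $s=1$.

The ingredients of the last two steps have a history of their own.
That multiplicative reduction produces unipotent elements of inertia is
classical, and usually derived from the Tate curve
\cite[Chapter IV, Appendix]{Serre}.
Failures of \eqref{eq:strict} have been studied by Daniels and Lozano-Robledo
\cite{DLR} over $\Que$, and over number fields by Yvon \cite{Yvon}, who also
uses unipotent elements to exclude them.
The closest precedent for our count is Kowalski's appendix to \cite{Hall},
where the large sieve shows that most hyperelliptic curves acquire a single
node modulo some prime.

\section{Structure of the point group}
\label{S:structure}

\noindent
Throughout, $K$ is a number field of degree $n$ and $E$ an elliptic curve
over~$K$.
We write $E[m]\iso(\Zee/m\Zee)^2$ for the $m$-torsion subgroup of
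$E(\overline K)$.
We begin by splitting off the part of $E(\Ad_K)$ that is the same for all $E$.

\begin{lemma}
\label{lemma:decomp}
As a topological group, we have
$$
E(\Ad_K)\iso(\RR/\Zee)^n\times\Zhat^n\times\prod_{\gothp\le\infty}T_\gothp
$$
for finite abelian groups $T_\gothp$, with $T_\gothp$ the torsion subgroup of
$E(K_\gothp)$ if $\gothp$ is finite.
\end{lemma}

\begin{proof}
Let $d$ be the local degree of $K/\Que$ at $\gothp$.
For infinite $\gothp$, the group $E(K_\gothp)$ is a compact abelian real Lie
group of dimension $d$, hence the product of $(\RR/\Zee)^d$ and a finite
group~$T_\gothp$.

For $\gothp$ lying over a prime number $p$, the formal logarithm gives a
topological isomorphism of an open subgroup $U\subset E(K_\gothp)$ of finite
index with $\Zee_p^d$ \cite[IV.6.4, VII.6.3]{Sil}.
So the abelian group $E(K_\gothp)$ is profinite, and is the product of its
pro-$p$ part and its prime-to-$p$ part.
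The first contains $U$ with finite index, which makes it a finitely generated
$\Zee_p$-module of rank $d$.
The second meets $U$ trivially, which makes it finite.
We obtain $E(K_\gothp)\iso\Zee_p^d\times T_\gothp$ with $T_\gothp$ finite.

Now take the product over all $\gothp$, and note that the local degrees above
each place of $\Que$ add up to $n$.
\end{proof}

\noindent
The division fields tell us which cyclic factors occur in the groups $T_\gothp$.
To see this, we use that the primes of $K$ splitting completely in a finite
Galois extension $L/K$ have Dirichlet density $1/[L:K]$
\cite[VII.13.6]{Neukirch}.

\begin{lemma}
\label{lemma:reduction}
If $E$ satisfies \eqref{eq:strict}, then $E(\Ad_K)$ is topologically isomorphic
to $\Ecal_n$.
\end{lemma}

\begin{proof}
Fix a prime power $\ell^k>1$.
Comparing densities, we find infinitely many finite primes $\gothp$ that split
completely in $K(E[\ell^k])$ and not in $K(E[\ell^{k+1}])$.
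For such~$\gothp$, the group $T_\gothp$ contains $E[\ell^k]$ but not
$E[\ell^{k+1}]$.
Its $\ell$-part, being a finite subgroup of $(\Que/\Zee)^2$, has the form
$\Zee/\ell^i\Zee\times\Zee/\ell^j\Zee$ with $i\le j$, so we must have $i=k$.

Break up every $T_\gothp$ into cyclic groups of prime power order.
By the above, each prime power $\ell^k>1$ occurs a countably infinite number of
times as the order of a factor of $\prod_\gothp T_\gothp$.
The same happens when we break up the factors of $\prod_m\Zee/m\Zee$.
The two products thus differ by a permutation of the factors, which is a
topological isomorphism, and we conclude by Lemma \ref{lemma:decomp}.
\end{proof}

\section{Growth of the division fields}
\label{S:growth}

\noindent
Let $E=E_{a,b}$, and let $\gothp$ be a prime of $K$ of residue characteristic
$p\ge5$ with
$$
\ord_\gothp\Delta(a,b)=1.
$$
We work over the completion $F$ of the maximal unramified extension of
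$K_\gothp$.
Its residue field $\kappa$ is algebraically closed, and $\Delta(a,b)$ is a
uniformizer of $F$.
In particular, our Weierstrass model is minimal over $F$.

Let $E_0(F)\subset E(F)$ be the subgroup of points with non-singular reduction.
We recall that reduction is a homomorphism of $E_0(F)$ onto the group of
non-singular $\kappa$-points of the reduced curve \cite[VII.2.1]{Sil}, and that
every integer prime to $p$ acts bijectively on its kernel
\cite[VII.2.2, IV.2.3]{Sil}.
If the reduced curve has a node, its group of non-singular points is isomorphic
to $\kappa^*$ \cite[III.2.5]{Sil}.

\begin{lemma}
\label{lemma:cyclic}
For every $m\ge1$ prime to $p$, the group $E(F)[m]$ is cyclic of order~$m$.
\end{lemma}

\begin{proof}
If $\gothp$ divided $a$, it would divide $b$, and $\gothp^2$ would divide
$\Delta(a,b)$.
So $a$ is a unit at $\gothp$, and the multiple root of $x^3+ax+b$ in $\kappa$ is
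not a triple root.
The reduced curve therefore has a node, and the facts just recalled give
$E_0(F)[m]\iso\kappa^*[m]\iso\Zee/m\Zee$.

It remains to see that $E(F)$ equals $E_0(F)$.
Every affine point $(x,y)$ of $E$ satisfies
$$
4a^3+27b^2=(3x^2+4a)(3x^2+a)^2-27(x^3+ax-b)\,y^2.
$$
For a point of $E(F)$ reducing to the node, $x$ is integral, and both $3x^2+a$
and $y$ have positive valuation.
The right hand side then has valuation at least~$2$, whereas the left hand side
has valuation~$1$.
So there is no such point.
\end{proof}

\noindent
The Weil pairing $E[m]\times E[m]\to\mu_m$ is alternating, non-degenerate and
Galois equivariant \cite[III.8.1]{Sil}.
A Galois automorphism that fixes the group $\mu_m$ of $m$-th roots of unity
therefore acts on $E[m]$ with determinant~$1$.
Together with Lemma~\ref{lemma:cyclic}, this is enough to separate consecutive
division fields.

\begin{proposition}
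\label{prop:growth}
We have $K(E[\ell^k])\ne K(E[\ell^{k+1}])$ for all primes $\ell\ne p$ and all
$k\ge1$.
\end{proposition}

\begin{proof}
Put $m=\ell^{k+1}$, and embed $\overline K$ in $\overline F$ over $K$.
By Lemma \ref{lemma:cyclic}, there is a $\Zee/m\Zee$-basis $P,Q$ of $E[m]$ with
$E(F)[m]=\langle P\rangle$.
By Hensel's lemma, $F$ contains~$\mu_m$.
So every $\sigma\in\operatorname{Gal}(\overline F/F)$ fixes $P$ and has
determinant~$1$, which means that
$$
\sigma(Q)=Q+u_\sigma P\qquad\text{for some $u_\sigma\in\Zee/m\Zee$.}
$$
The point $\ell^kQ$ lies outside $\langle P\rangle$, so it is not $F$-rational.
Choose a $\sigma$ that moves it; we then have $\ell^ku_\sigma P\ne0$.
The automorphism $\sigma^{\ell^k}$ sends $Q$ to $Q+\ell^ku_\sigma P\ne Q$, but
it fixes the generators $\ell P$ and $\ell Q$ of $E[\ell^k]$.
It is therefore the identity on $K(E[\ell^k])$, and not on $K(E[\ell^{k+1}])$.
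\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Every prime number $\ell$ differs from at least one of the two residue
characteristics.
Proposition \ref{prop:growth} thus gives \eqref{eq:strict}, and
Lemma \ref{lemma:reduction} applies.
\end{proof}

\section{Prevalence of $\Ecal_n$}
\label{S:prevalence}

\noindent
What is left is to check that the hypothesis of Theorem \ref{thm:criterion} is
almost always met.
Whether we have $\ord_\gothp\Delta(a,b)=1$ depends only on the class of $(a,b)$
in $(\Ocal_K/\gothp^2)^2$.
Let $\delta_\gothp$ be the proportion of classes for which we do.

\begin{lemma}
\label{lemma:density}
For a prime $\gothp\nmid6$ of norm $q$, we have $\delta_\gothp\ge1/(2q)$.
\end{lemma}

\begin{proof}
The $q-1$ pairs $(-3t^2,2t^3)$ with $t\in(\Ocal_K/\gothp)^*$ are distinct zeros
of $\Delta$ modulo~$\gothp$.
If $(a,b)$ lifts one of them, then $864b=2^53^3b$ is a unit at $\gothp$, and we
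have
$$
\Delta(a,b+c)\equiv\Delta(a,b)-864bc\pmod{\gothp^2}
\qquad\text{for $c\in\gothp$.}
$$
This is non-zero modulo $\gothp^2$ for all but one of the $q$ classes
$c\in\gothp/\gothp^2$.
As $q$ is at least~$5$, we find
$\delta_\gothp\ge\frac{q-1}{q^2}\cdot\frac{q-1}{q}\ge\frac1{2q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varepsilon>0$.
The sum $\sum_\gothp1/N\gothp$ diverges, because the zeta function of $K$ has a
pole at $s=1$.
By Lemma \ref{lemma:density}, we can therefore pick a finite set $\Sigma_1$ of
primes $\gothp\nmid6$, and then a finite set $\Sigma_2$ of primes $\gothp\nmid6$
with residue characteristics exceeding all those in $\Sigma_1$, such that
$$
\prod_{\gothp\in\Sigma_i}(1-\delta_\gothp)<\varepsilon\qquad(i=1,2).
$$
For $X\to\infty$, the points of the lattice $\Ocal_K^2$ in the ball
$\|(a,b)\|<X$ become equidistributed over the cosets of any fixed sublattice of
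finite index.
By the Chinese remainder theorem, the product above is thus the density of the
pairs for which no prime in $\Sigma_i$ divides $\Delta(a,b)$ exactly once.

It follows that the pairs in $\Ocal_K^2$ violating the hypothesis of
Theorem \ref{thm:criterion} have upper density at most $2\varepsilon$, hence
density~$0$.
All other pairs have $\Delta(a,b)\ne0$ and $E_{a,b}(\Ad_K)\iso\Ecal_n$.
\end{proof}

\begin{remark}
Theorem \ref{thm:criterion} also settles individual curves.
For instance, the curve $y^2=x^3+x+3$ has discriminant $-2^4\cdot13\cdot19$, so
its adelic point group is isomorphic to $\Ecal_{[K:\Que]}$ over every number
field $K$ that is unramified at $13$ and $19$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} asserts no rate of convergence, and the proof above does
not supply one.
The theorems of Jones and Zywina do: they bound the exceptional proportion by
$O((\log X)^\beta/\sqrt X)$ for some constant $\beta$ \cite[Section 1]{Zywina}.
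On the other hand, our proof applies unchanged to every ordering of the pairs
$(a,b)$ under which they are equidistributed in residue classes, such as the
ordering by $\max(|a|^3,b^2)$ for $K=\Que$.
\end{remark}

\end{document}
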